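\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Op}{\mathbb{O}_p}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\END}{\mathrm{END}}
\newcommand{\NH}{\mathrm{NH}}
\newcommand{\pol}{\mathrm{Pol}}
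\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\sltwo}{\mathfrak{sl}_2}

\title{Contractible caps and the categorification\\ of small quantum $\sltwo$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elias and Qi that Lauda's $2$-category, with its $p$-differential, categorifies idempotented small quantum $\sltwo$ at a prime root of unity. It avoids a statement on positive $p$-DG algebras that the original proof uses and that has recently been disproved.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\paragraph{Background.}
The program of Crane and Frenkel \cite{CF} calls for categorified quantum groups at roots of unity. Khovanov \cite{Kh} proposed to obtain them from algebras in characteristic $p$ carrying a derivation $\dif$ with $\dif^p=0$. The Grothendieck group of such a \emph{$p$-DG algebra} \cite{Q1} is a module over
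\[
\Op=\Z[q]/(1+q^2+\dots+q^{2(p-1)}).
\]
Khovanov and Qi \cite{KQ} treated one half of small quantum $\sltwo$ in this way. Elias and Qi then put two differentials $\dif_{\pm1}$ on Lauda's $2$-category $\UC$ \cite{La}. Their main theorem \cite[Theorem 6.11]{EQ1} is an isomorphism of $\Op$-algebras
\begin{equation}\label{eqn-main}
\dot u_{\Op}(\sltwo)\cong K_0(\UC,\dif_{\pm1}).
\end{equation}

Their argument, which is also the model for the sequel \cite{EQ2}, has three stages. Lauda's direct sum decompositions are first refined to ``fantastic filtrations''. Positivity of the canonical basis then gives a Morita equivalence with a positively graded $p$-DG algebra. Finally, a general result \cite[Corollary 2.18]{EQ1} computes $K_0$ of any such algebra. Qi \cite{Q2} has recently shown that this last result is false: $K_0$ can contain $p$-torsion, already for $\Bbbk[x,y]/(x^2,y^2)$ with zero differential. He proves it for algebras that vanish in all degrees strictly between $0$ and $2p-2$. For odd $p$ the algebras arising from $\UC$ fail this condition, since they contain a bubble of degree $2$. We do not know of a repair of the proof of \eqref{eqn-main} in the literature.

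The proof given here needs neither fantastic filtrations nor the canonical basis, and it treats all weights and all primes alike. It rests on one observation. Each clockwise cap in a diagram contributes one bubble of degree $2$ to the differential of that diagram. A derivative $\delta$ in the bubble variables therefore satisfies
\[
[\dif,\delta]=\pm r
\]
on diagrams with $r$ caps, and these diagrams form a contractible complex unless $p$ divides $r$. Consequently the monomials $\EC^a\FC^b\one_\la$ with $a,b<p$ are semiorthogonal in the derived category. Up to homotopy and matrix factors, their endomorphisms are just the bubbles, and the bubbles do satisfy Qi's gap condition up to homotopy.

\paragraph{Outline.}
Chapter \ref{sec-K0} proves a criterion for a semiorthogonal family of modules to give a basis of $K_0$. It is a variant of the theorem of \cite{Q2}, from which we take the idea of using $2p-2$ consecutive grading shifts as a simple-minded collection. Chapter \ref{sec-sym} proves what we need about symmetric functions and nilHecke algebras; most of it goes back to \cite{KQ,EQ1}. In Chapter \ref{sec-U} we recall $\UC$ and lift the commutator relation to a short exact sequence. Chapter \ref{sec-caps} contains the argument with caps, and Chapter \ref{sec-decat} deduces \eqref{eqn-main} as Theorem \ref{thm-main}.

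We quote the foundations of hopfological algebra, listed as (H1)--(H3), and the structure of $\UC$ without its differential, listed as (U1)--(U4). From \cite{EQ1} we take only the definition of the $p$-DG $2$-categories $(\UC,\dif_{\pm1})$. This includes the fact, presupposed by \eqref{eqn-main}, that the defining formulas give $p$-nilpotent derivations.

\section{Semiorthogonal families of \texorpdfstring{$p$}{p}-DG modules}\label{sec-K0}

Throughout, $\Bbbk$ is a field of characteristic $p>0$. We write $qM$ for $M$ with all degrees raised by one. The opposite convention exchanges $q$ and $q^{-1}$ and does not affect \eqref{eqn-main}.

\subsection{Elements of hopfological algebra}

A \emph{$p$-complex} is a graded module over $\Bbbk_\dif=\Bbbk[\dif]/(\dif^p)$, where $\deg\dif=2$. The operator $\dif$ acts on tensor products by the Leibniz rule and on linear maps by the commutator. A $p$-complex is \emph{contractible} if its identity map is $\mathrm{ad}(\dif)^{p-1}$ of a linear map, or equivalently if it is free over $\Bbbk_\dif$. Contractibility passes to direct summands and to tensor products with arbitrary $p$-complexes. Let $\mH^s$ denote the degree $s$ part of $\ker\dif/\operatorname{im}\dif^{p-1}$, and let $I=(\dif)\subset\Bbbk_\dif$.

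Let $\AC$ be a small $p$-DG category and $\DC(\AC)$ the derived category of its right $p$-DG modules. We identify an object $X$ of $\AC$ with the representable module $\HOM(-,X)$. A \emph{finite cell module} is a module with a finite filtration by grading shifts of representable modules. We use the following facts from \cite[Sections 3 and 4, Corollaries 6.10 and 7.15]{Q1}. They are stated there for algebras, and the proofs are the same for categories.
\begin{itemize}
\item[(H1)] In the triangulated category $\DC(\AC)$, short exact sequences give distinguished triangles, $M[-1]\cong I\ot M$, and $V\ot M\cong0$ if $V$ is a contractible $p$-complex.
\item[(H2)] If $P$ is a summand of a finite cell module, then $\Hom_{\DC(\AC)}(P,M)=\mH^0(\HOM(P,M))$.
\item[(H3)] The compact objects form the smallest thick subcategory $\DC^c(\AC)$ that contains all grading shifts of representable modules.
\end{itemize}
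The Grothendieck group of $\DC^c(\AC)$ is the $\Op$-module $K_0(\AC)$. For a finite-dimensional $p$-complex $V$, the class $[V\ot M]$ is $[M]$ times the graded dimension of $V$.

\subsection{Simple-minded collections}

The next lemma is known from the theory of $t$-structures; see \cite{AN} and \cite[Proposition 5.4]{KY}. We include a direct proof.

\begin{lemma}\label{lemma-smc}
Let $\SC$ be a set of objects in a $\Bbbk$-linear triangulated category such that
\[
\Hom(S,S')=\delta_{S,S'}\Bbbk,\qquad \Hom(S,S'[-n])=0\qquad(S,S'\in\SC,\ n>0).
\]
Then the triangulated subcategory $\langle\SC\rangle$ generated by $\SC$ is closed under summands, and $\SC$ gives a $\Z$-basis of its Grothendieck group.
\end{lemma}

\begin{proof}
A \emph{tower} for $X$ is a sequence $0=X_0\to\dots\to X_m=X$ whose successive cones, called its \emph{factors}, have the form $S_i[n_i]$ with $S_i\in\SC$. By the octahedral axiom, towers for the ends of a distinguished triangle concatenate to a tower for the middle. So $\langle\SC\rangle$ consists of the objects that have a tower.

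\emph{Step I. If $f\colon S[n]\to X$ is nonzero, with $S\in\SC$ and $n\ge n_i$ for all $i$, then the cone of $f$ has a tower with the same factors, less one copy of $S[n]$.} If the composite $S[n]\to X\to S_m[n_m]$ is nonzero, it is an isomorphism, and the cone is $X_{m-1}$. Otherwise $f$ lifts to $X_{m-1}$, and we conclude by induction on $m$ and the octahedral axiom.

\emph{Step II. A nonempty tower either admits a map as in Step I, or can be shortened by cancelling two factors $S[n]$ and $S[n-1]$.} Let $n$ be the largest shift and $i$ the first index with $n_i=n$. The connecting map $S_i[n]\to X_{i-1}[1]$ has cone $X_i[1]$. If this map is nonzero, Step I applies to it and gives the cancellation. If it is zero, then $S_i[n]$ is a summand of $X_i$. Its inclusion stays nonzero in $X$, because $\Hom(S_i[n],S_j[n_j-1])=0$ for all $j$.

\emph{Step III.} Attach to a tower the sum $\chi=\sum_i(-1)^{n_i}S_i\in\Z\SC$. By Step II any tower for $0$ cancels completely, so it has $\chi=0$. Concatenating along $X\to0\to X[1]$ shows that $\chi$ depends only on $X$. It is additive on triangles, and so it inverts the natural map $\Z\SC\to K_0\langle\SC\rangle$.

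Finally, take a shortest tower for a nonzero object $Y\oplus Z$. It admits a map as in Step I, one of whose components, say $f\colon S[n]\to Y$, is nonzero. Step I applied to $(f,0)$ gives a shorter tower for $\mathrm{cone}(f)\oplus Z$. By induction on length, $\mathrm{cone}(f)$ and $Z$ have towers, and then so does $Y$.
\end{proof}

\subsection{Grothendieck groups}

\begin{defn}
A $p$-complex is \emph{gapped} if it is the direct sum of a copy of $\Bbbk$ in degree $0$, a $p$-complex concentrated in degrees at least $2p-2$, and a contractible $p$-complex.
\end{defn}

A tensor product of gapped complexes is gapped.

\begin{prop}\label{prop-criterion}
Let $P_1,\dots,P_m$ be summands of finite cell modules whose grading shifts generate $\DC^c(\AC)$ as a thick subcategory. Suppose that $\END(P_i)$ is gapped for each $i$. Suppose also that, for $i<j$, the complex $\HOM(P_j,P_i)$ is contractible and $\HOM(P_i,P_j)$ is bounded below. Then $[P_1],\dots,[P_m]$ is an $\Op$-basis of $K_0(\AC)$.
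\end{prop}

\begin{proof}
After replacing $P_i$ by $q^{iN}P_i$ with $N$ large, we may assume that $\HOM(P_i,P_j)$ lies in degrees at least $2p-2$ for $i<j$. Put
\[
\SC=\{q^sP_i \mid 1\le i\le m,\ 0\le s\le 2p-3\}.
\]
By (H1) and (H2), for $n\ge0$ we have
\[
\Hom_{\DC(\AC)}(q^sP_i,\,q^tP_j[-n])=\mH^{s-t}\bigl(I^{\ot n}\ot\HOM(P_i,P_j)\bigr).
\]
For objects of $\SC$ we have $s-t<2p-2$, so only the summand $\Bbbk$ of $\END(P_i)$ can contribute. It contributes $\mH^{s-t}(I^{\ot n})$. For $n=0$ this is $\delta_{s,t}\Bbbk$. For $n=1$ it is zero, since the kernel of $\dif$ on $I$ lies in degree $2p-2$. It is also zero for $n\ge2$, since $I\ot I$ agrees up to contractible summands with the kernel $q^{2p}\Bbbk$ of the free cover $q^2\Bbbk_\dif\to I$. Thus Lemma \ref{lemma-smc} applies to $\SC$.

The module $\Bbbk_\dif\ot q^sP_i$ is zero in $\DC(\AC)$ and is filtered by $q^sP_i,q^{s+2}P_i,\dots,q^{s+2p-2}P_i$. If all but one of these lie in $\langle\SC\rangle$, so does the remaining one. Hence $\langle\SC\rangle$ contains every grading shift of every $P_i$. Being closed under summands, it equals $\DC^c(\AC)$. So $\SC$ gives a $\Z$-basis of $K_0(\AC)$, and the claim follows because $1,q,\dots,q^{2p-3}$ is a $\Z$-basis of $\Op$.
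\end{proof}

\section{Symmetric functions and nilHecke algebras}\label{sec-sym}

\subsection{Symmetric functions}

Give $\pol_n=\Bbbk[x_1,\dots,x_n]$ the grading $\deg x_i=2$ and the derivation $\dif x_i=x_i^2$. It induces derivations on the symmetric polynomials $\sym_n$ and on the symmetric functions $\Lambda=\Bbbk[h_1,h_2,\dots]$. Let $h(t)=\sum_{k\ge0}h_kt^k=\prod_i(1-x_it)^{-1}$. Then $\dif h/h=\sum_i x_i^2t/(1-x_it)=h'/h-h_1$, that is,
\begin{equation}\label{eqn-dif-h}
\dif h_k=(k+1)h_{k+1}-h_1h_k .
\end{equation}

\begin{lemma}\label{lemma-sym}
\begin{itemize}
\item[(i)] The $p$-complexes $\sym_n$ for $n<p$, and $\Lambda$, are gapped.
\item[(ii)] The derivation $\delta$ of $\Lambda$ given by $\delta h_k=h_{k-1}$ commutes with $\dif$.
\end{itemize}
\end{lemma}

\begin{proof}
Use a superscript $+$ for the part of positive degree. The complex $x\Bbbk[x]$ is free over $\Bbbk_\dif$ on the $x^{kp+1}$, so $\pol_n^+$ is contractible. For $n<p$, averaging over $S_n$ makes $\sym_n^+$ a summand of $\pol_n^+$, so it is contractible as well. The surjection $\Lambda^+\to\sym_{p-1}^+$ therefore splits, and its kernel lies in degrees at least $2p$. This proves (i). For (ii), we have $\delta h=th$ and $\delta h_1=1$, so
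\[
\delta\dif h=\delta(h'-h_1h)=(h+th')-(h+th_1h)=t\,\dif h=\dif\delta h.\qedhere
\]
\end{proof}

The derivation $\delta$ is the classical operator that removes a box from a Schur function. Related lowering operators appear in Kerov's $\sltwo$-action on partitions \cite{Ok} and in \cite{EQ3}.

\subsection{NilHecke algebras}

The nilHecke algebra $\NH_n=\END_{\sym_n}(\pol_n)$ is generated by the $x_i$ and the divided differences $\tau_i=(x_i-x_{i+1})^{-1}(1-s_i)$. We give it the differential
\begin{equation}\label{eqn-dif-NH}
\dif x_i=x_i^2,\qquad \dif\tau_i=-x_i\tau_i-\tau_ix_{i+1}.
\end{equation}
The following description is due to Khovanov and Qi \cite[Chapter 3]{KQ}.

\begin{lemma}\label{lemma-NH}
There is a $p$-complex $U_n$ of graded dimension $\prod_{m=1}^n(1+q^2+\dots+q^{2m-2})$ such that $\NH_n\cong\END_\Bbbk(U_n)\ot\sym_n$ as $p$-DG algebras. It is contractible for $n\ge p$.
\end{lemma}

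\begin{proof}
Consider the operator $d=\dif-\sum_i(n-i)x_i$ on $\pol_n$. We have $[d,x_i]=x_i^2$ and $[\dif,\tau_i]=-\tau_i(x_i+x_{i+1})$. Since $\sum_j(n-j)x_j-x_i$ is fixed by $s_i$,
\[
[d,\tau_i]=-\tau_i(x_i+x_{i+1})-[x_i,\tau_i]=-x_i\tau_i-\tau_ix_{i+1}.
\]
So \eqref{eqn-dif-NH} is the commutator with $d$.

Let $U_n$ be the span of the monomials $x_1^{c_1}\cdots x_n^{c_n}$ with $c_i\le n-i$. They form a basis of $\pol_n$ over $\sym_n$. The operator $d$ preserves $U_n$ and makes it the tensor product, over $1\le m\le n$, of the $p$-complexes with basis $1,x,\dots,x^{m-1}$ and differential $x^c\mapsto(c+1-m)x^{c+1}$. The factor with $m=p$ is free. Finally, $d=d\ot1+1\ot\dif$ on $\pol_n=U_n\ot\sym_n$, which gives the isomorphism.
\end{proof}

\section{The \texorpdfstring{$p$}{p}-differential on \texorpdfstring{$\UC$}{U}}\label{sec-U}

\subsection{The category \texorpdfstring{$\UC$}{U}}

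The objects of Lauda's $2$-category $\UC$ \cite{La} are the weights $\la\in\Z$. Its $1$-morphisms are direct sums of shifts of words in an upward strand $\EC$, which raises the weight by $2$, and a downward strand $\FC$. We write ${}_\mu\UC_\la$ for the category of $1$-morphisms from $\la$ to $\mu$. The $2$-morphisms are generated by dots $x$ of degree $2$, upward and downward crossings $\tau$ of degree $-2$, and the cups and caps
\begin{align*}
\eta&\colon\one_\la\to\EC\FC\one_\la, & \eps&\colon\EC\FC\one_\la\to\one_\la &&\text{(clockwise, of degree $1-\la$)},\\
\bar\eta&\colon\one_\la\to\FC\EC\one_\la, & \bar\eps&\colon\FC\EC\one_\la\to\one_\la &&\text{(counterclockwise, of degree $1+\la$)}.
\end{align*}
Products of $2$-morphisms are vertical compositions, so that $x^c\eta$ is a cup carrying $c$ dots. The sideways crossing is
\[
\sigma=(\FC\EC\eps)\circ(\FC\tau\FC)\circ(\bar\eta\EC\FC)\colon\ \EC\FC\one_\la\longrightarrow\FC\EC\one_\la .
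\]
For $k\ge1$ let $h_k\in\END(\one_\la)$ be the bubble $\eps x^{k+\la-1}\eta$ if $\la\ge0$, and $\bar\eps x^{k-\la-1}\bar\eta$ if $\la<0$. The clockwise bubble of degree $2$ is denoted by $z$. It equals $h_1$ for $\la\ge0$ and $-h_1$ for $\la<0$.

We need four facts, none of which involves a differential.
\begin{itemize}
\item[(U1)] Dots and crossings slide around cups and caps. They define a homomorphism $\NH_a\ot\NH_b\to\END(\EC^a\FC^b\one_\la)$, where we number upward strands from the left and downward strands from the right. These are among the defining relations.
\item[(U2)] The bubble $z$ on the left of an upward strand equals $z$ on its right plus $2x$. For a downward strand, $2x$ is replaced by $-2x$ \cite[Proposition 5.6]{La}.
\item[(U3)] The following sequences are split exact, with grading shifts suppressed:
\begin{align*}
&0\to\one_\la^{\oplus\la}\xrightarrow{(x^c\eta)_{0\le c<\la}}\EC\FC\one_\la\xrightarrow{\ \sigma\ }\FC\EC\one_\la\to0 &&(\la\ge0),\\
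&0\to\EC\FC\one_\la\xrightarrow{\ \sigma\ }\FC\EC\one_\la\xrightarrow{(\bar\eps x^c)_{0\le c<-\la}}\one_\la^{\oplus(-\la)}\to0 &&(\la\le0).
\end{align*}
The first is \cite[Theorem 5.10]{La}. The second is its image under the composite of the symmetries $\omega$ and $\psi$ recalled below.
\item[(U4)] Let $X,Y$ be words in ${}_\mu\UC_\la$. For each matching of their endpoints compatible with orientations, choose a diagram with no closed components and no self-crossings, in which any two strands cross at most once. Mark a point on each strand. Now place any numbers of dots at the marked points, and any monomial in the $h_k$ in the rightmost region. The resulting diagrams form a basis of $\HOM(X,Y)$ \cite[Theorem 1.3 and Section 3.2]{KL}.
\end{itemize}

\subsection{The differential}

\begin{defn}[{\cite[Definition 5.9]{EQ1}}]
The differential $\dif=\dif_1$ obeys the Leibniz rule for both compositions. On dots and crossings of either orientation it is given by \eqref{eqn-dif-NH}, with strands numbered as in (U1). On cups and caps with outer region $\la$ it is given by
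\begin{equation}\label{eqn-dif-caps}
\dif\eta=(1-\la)x\eta,\qquad \dif\eps=\eps x-z\eps,\qquad
\dif\bar\eta=x\bar\eta+\bar\eta z,\qquad \dif\bar\eps=(1+\la)\bar\eps x.
\end{equation}
\end{defn}

The crossing formulas in \cite{EQ1} turn into \eqref{eqn-dif-NH} by the relation $x_1\tau-\tau x_2=1$.

Lauda's symmetry $\omega$ reverses orientations, negates weights and multiplies crossings by $-1$. His symmetry $\psi$ reflects diagrams in a horizontal axis and reverses orientations, so it fixes words and reverses vertical composition \cite[Section 5.6]{La}. Applying either one to the formulas above gives the formulas that define $\dif_{-1}$ in \cite[Definition 5.11]{EQ1}:
\begin{equation}\label{eqn-symmetry}
\dif_{-1}=\omega\dif_1\omega^{-1}=\psi\dif_1\psi^{-1}.
\end{equation}
We work with $\dif_1$ until the proof of Theorem \ref{thm-main}.

The bubbles satisfy \eqref{eqn-dif-h}. Indeed, for $\la\ge0$ the cap, the dots and the cup contribute $1+(k+\la-1)+(1-\la)=k+1$ copies of $h_{k+1}$, and the cap also contributes $-zh_k$. For $\la<0$ the count is $(1+\la)+(k-\la-1)+1=k+1$, and the cup also contributes $zh_k$. Thus (U4) identifies $\END(\one_\la)$ with the $p$-DG algebra $\Lambda$.

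\subsection{Exact sequences for \texorpdfstring{$\EC\FC$ and $\FC\EC$}{EF and FE}}

For $\la\ge0$ put $[\la]=q^{\la-1}+q^{\la-3}+\dots+q^{1-\la}$ and $[-\la]=-[\la]$.

\begin{prop}\label{prop-EF}
In $K_0({}_\la\UC_\la)$ we have $[\EC\FC\one_\la]-[\FC\EC\one_\la]=[\la]\,[\one_\la]$. Moreover, $\DC^c({}_\mu\UC_\la)$ is generated as a thick subcategory by the grading shifts of the words $\EC^a\FC^b\one_\la$ with $2(a-b)=\mu-\la$.
\end{prop}

\begin{proof}
We first show that $\dif\sigma=0$. Let $z'\in\END(\EC\EC)$ be the bubble $z$ placed between the two strands. By (U2), $z'-2x_2$ is a bubble on the far right, so it commutes with $\tau$. By \eqref{eqn-dif-caps}, $\dif\sigma$ is obtained from $\sigma$ on replacing $\tau$ by
\[
\dif\tau+\tau(x_1+z')+(x_2-z')\tau=\tau(x_1+x_2)-(x_1+x_2)\tau=0 .
\]
Next, $\dif(x^c\eta)=(c+1-\la)x^{c+1}\eta$ and $\dif(\bar\eps x^c)=(c+1+\la)\bar\eps x^{c+1}$. So the $|\la|$ cups or caps in (U3) span a $p$-complex $V$, of graded dimension $[\,|\la|\,]$. Hence (U3) gives exact sequences of $p$-DG modules
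\begin{align*}
&0\to V\ot\one_\la\to\EC\FC\one_\la\to\FC\EC\one_\la\to0 &&(\la\ge0),\\
&0\to\EC\FC\one_\la\to\FC\EC\one_\la\to V^*\ot\one_\la\to0 &&(\la\le0).
\end{align*}
This proves the relation. The sequences split when $\dif$ is forgotten, so they stay exact after composing with words on both sides. We may thus replace $\FC\EC$ by $\EC\FC$ inside any word, at the cost of a cone involving shorter words. The second claim follows from (H3) by induction on length.
\end{proof}

\section{Contractible caps}\label{sec-caps}

\subsection{Morphisms between monomials}

\begin{prop}\label{prop-caps}
Let $X=\EC^a\FC^b\one_\la$ and $Y=\EC^c\FC^d\one_\la$, where $a-b=c-d$ and $a<p$.
\begin{itemize}
\item[(i)] If $c<a$, then $\HOM(X,Y)$ is contractible.
\item[(ii)] The $p$-complex $\END(X)$ is the direct sum of the subalgebra $\NH_a\ot\NH_b\ot\Lambda$ and a contractible complex.
\end{itemize}
\end{prop}

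\begin{proof}
\emph{Step I. We sort diagrams by their number of caps.} For $\max(0,a-c)\le r\le\min(a,b)$, let $D_r\colon X\to Y$ be the crossingless diagram with $r$ nested caps and $s=r+c-a$ nested cups. Drawing each bundle of parallel strands as one line, we have
\[
D_r=\ \begin{tikzpicture}[baseline=0.9cm,very thick]
\draw[->] (0,0)--(0,2); \node[left] at (0,1) {$a-r$};
\draw[->] (0.6,0) arc (180:0:0.6); \node at (1.2,0.25) {$r$};
\draw[->] (1.8,2) arc (0:-180:0.6); \node at (1.2,1.75) {$s$};
\draw[->] (2.4,2)--(2.4,0); \node[right] at (2.4,1) {$b-r$};
\end{tikzpicture}
\]
Let $B_r\subset\HOM(X,Y)$ be the linear span of $(\NH_c\ot\NH_d)\,D_r\,(\NH_a\ot\NH_b)$.

Each of the four groups of endpoints $\EC^a,\FC^b,\EC^c,\FC^d$ is shared by two bundles. Recall that $\NH_{m+n}$ is generated as a left or right $\NH_m\ot\NH_n$-module by the crossing diagrams of shuffles. By (U1), dots and crossings within a bundle slide along it. So $B_r$ is spanned by the diagrams that have a shuffle at each group of endpoints and, on each bundle, a reduced permutation diagram and a monomial in the dots.

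In such a diagram two strands cross at most once, because two bundles share at most one group of endpoints. The choices of shuffles and permutations correspond bijectively to the matchings with $r$ caps. Therefore (U4) gives
\begin{equation}\label{eqn-decomp}
\HOM(X,Y)=\bigoplus_r B_r\ot\Lambda ,
\end{equation}
with $\Lambda$ in the rightmost region.

\emph{Step II. We compute the differential.} All cups and caps of $D_r$ are clockwise. By \eqref{eqn-dif-caps}, in $\dif D_r$ a cup contributes only a dot, while a cap contributes a dot and a bubble $-z$. By (U2), moving these $r$ bubbles to the far right creates only further dots. Hence $\dif D_r+rD_r\ot z$ lies in $B_r$. The nilHecke algebras are stable under $\dif$, so $\dif'f:=\dif f+rf\ot z$ lies in $B_r$ for every $f\in B_r$. Thus each summand of \eqref{eqn-decomp} is a subcomplex, with differential
\[
\dif=\dif'\ot1+1\ot(\dif_\Lambda-rz).
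\]

\emph{Step III. We contract.} Let the derivation $\delta$ of Lemma \ref{lemma-sym} act on the factor $\Lambda$. It commutes with $\dif'\ot1$ and with $\dif_\Lambda$, and $\delta z=\pm1$. So on $B_r\ot\Lambda$ we have $[\dif,\delta]=\pm r$, and therefore
\[
\mathrm{ad}(\dif)^{p-1}(\delta^{p-1})=(p-1)!\,(\pm r)^{p-1}\,\mathrm{id}.
\]
Since $r\le a<p$, this scalar is nonzero unless $r=0$. So every summand with $r>0$ is contractible. The summand with $r=0$ is absent when $c<a$, and it is $\NH_a\ot\NH_b\ot\Lambda$ when $c=a$.
\end{proof}

\begin{rmk}
As a decomposition of vector spaces, \eqref{eqn-decomp} is the familiar triangular decomposition of $\UC$; compare \cite{Br}. The contractibility of the twisted complex $(\Lambda,\dif-rz)$ for $p\nmid r$ is \cite[Proposition 3.8(ii)]{EQ1}. It is proved there by a longer filtration argument and is not applied to morphisms between monomials.
\end{rmk}

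\subsection{Divided power modules}

Let $X=\EC^a\FC^b\one_\la$ and $U=U_a\ot U_b$. By Lemma \ref{lemma-NH},
\[
\NH_a\ot\NH_b\ot\Lambda\cong\END_\Bbbk(U)\ot R,\qquad R=\sym_a\ot\sym_b\ot\Lambda .
\]
In particular the matrix algebra $\END_\Bbbk(U)$ acts on the module $X$, compatibly with $\dif$. Define the $p$-DG module $P_{a,b}=\HOM_{\END_\Bbbk(U)}(U,X)$. As for any module over a matrix algebra, evaluation is an isomorphism, and here it commutes with $\dif$:
\begin{equation}\label{eqn-divided}
U\ot P_{a,b}\cong\EC^a\FC^b\one_\la .
\end{equation}

\begin{prop}\label{prop-basis}
If $a\ge p$ or $b\ge p$, then $\EC^a\FC^b\one_\la$ is zero in the derived category. The classes $[\EC^a\FC^b\one_\la]$ with $0\le a,b<p$ and $2(a-b)=\mu-\la$ form an $\Op$-basis of $K_0({}_\mu\UC_\la)$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{eqn-divided}, since $U$ is then contractible. For the second, we apply Proposition \ref{prop-criterion} to the modules $P_{a,b}$ with $a,b<p$ and $2(a-b)=\mu-\la$, ordered by $a$.

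For these modules $\dim U=a!\,b!$ is nonzero in $\Bbbk$. The trace therefore splits $\Bbbk$ off the $p$-complex $\END_\Bbbk(U)\cong U^*\ot U$. So $P_{a,b}$ is a summand of the finite cell module $U^*\ot X$. The shifts of the $P_{a,b}$ generate $\DC^c({}_\mu\UC_\la)$, by Proposition \ref{prop-EF}, equation \eqref{eqn-divided} and the first claim.

It also follows that $\HOM(P_{a,b},P_{c,d})$ is a summand of the tensor product of a finite-dimensional $p$-complex with $\HOM(\EC^a\FC^b\one_\la,\EC^c\FC^d\one_\la)$. So it is bounded below by (U4), and it is contractible for $c<a$ by Proposition \ref{prop-caps}(i).

By \eqref{eqn-divided} we have $\END(X)=\END_\Bbbk(U)\ot\END(P_{a,b})$. The second factor is the commutant of the first, so it contains $R$. Let $C=\END(P_{a,b})/R$. Proposition \ref{prop-caps}(ii) shows that $\END_\Bbbk(U)\ot C$ is contractible, and hence so is its summand $C$. Thus $\END(P_{a,b})\cong R\oplus C$ as $p$-complexes, and this is gapped by Lemma \ref{lemma-sym}(i).

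The classes $[P_{a,b}]$ therefore form a basis. It remains to see that the graded dimension of $U$ is a unit of $\Op$. It is a product of terms $1+t+\dots+t^{m-1}$ with $t=q^2$ and $0<m<p$. If $m'>0$ and $mm'\equiv1\pmod p$, then $1+t^m+\dots+t^{m(m'-1)}$ is an inverse of this term.
\end{proof}

\section{Decategorification}\label{sec-decat}

\subsection{The idempotented small quantum group}

\begin{defn}
The non-unital $\Op$-algebra $\dot u_{\Op}(\sltwo)$ is generated by orthogonal idempotents $1_\la$ and elements $E1_\la=1_{\la+2}E1_\la$ and $F1_\la=1_{\la-2}F1_\la$, for $\la\in\Z$, subject to
\begin{equation}\label{eqn-relations}
EF1_\la-FE1_\la=[\la]1_\la,\qquad E^p1_\la=0,\qquad F^p1_\la=0 .
\end{equation}
\end{defn}

Moving each $E$ to the left shows that the elements $E^aF^b1_\la$ with $0\le a,b<p$ span this algebra. In Lusztig's integral form $\dot U_{\Op}$ they become unit multiples of the elements $E^{(a)}F^{(b)}1_\la$, which are linearly independent \cite[Section 23.2]{Lu}. So $\dot u_{\Op}(\sltwo)$ is also the subalgebra of $\dot U_{\Op}$ on the same generators, which is the other description given in \cite{EQ1}.

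\subsection{The Grothendieck ring}

Put $K_0(\UC,\dif)=\bigoplus_{\mu,\la}K_0({}_\mu\UC_\la)$. Derived induction along horizontal composition is exact in each variable and takes a pair of words $X,Y$ to the word $XY$. By (H3) it preserves compact objects. It therefore induces an $\Op$-bilinear product on $K_0(\UC,\dif)$ with $[X][Y]=[XY]$. This is the product used in \cite{EQ1}; no K\"unneth formula is needed to define it. It is associative because the classes of words span.

\begin{thm}\label{thm-main}
For every prime $p$ and every field $\Bbbk$ of characteristic $p$, the assignment
\[
1_\la\mapsto[\one_\la],\qquad E1_\la\mapsto[\EC\one_\la],\qquad F1_\la\mapsto[\FC\one_\la]
\]
defines an isomorphism of $\Op$-algebras $\dot u_{\Op}(\sltwo)\to K_0(\UC,\dif_{\pm1})$.
\end{thm}

\begin{proof}
Consider $\dif_1$ first. The relations \eqref{eqn-relations} hold in $K_0(\UC,\dif_1)$ by Propositions \ref{prop-EF} and \ref{prop-basis}, so the assignment defines a homomorphism. By Proposition \ref{prop-basis} it carries the spanning family $\{E^aF^b1_\la\}_{a,b<p}$ to a basis. Hence it is an isomorphism.

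By \eqref{eqn-symmetry}, $\omega$ is an isomorphism $(\UC,\dif_1)\to(\UC,\dif_{-1})$. It acts on words as the automorphism $E1_\la\leftrightarrow F1_{-\la}$ acts on $\dot u_{\Op}(\sltwo)$, which gives the theorem for $\dif_{-1}$. Finally, $\psi$ identifies left modules for $\dif_{\pm1}$ with right modules for $\dif_{\mp1}$ and fixes every word. So the theorem also holds for left modules, the convention of \cite{EQ1}.
\end{proof}

\end{document}
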